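\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Disjoint supports and uniform quotient maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2010, Lima and Randrianarivony used property $(\beta)$ of Rolewicz to prove
that $\ell_q$ is not a uniform quotient of $\ell_p$ when $1<p<q<\infty$.  We
give a short proof from the definitions.  It lifts a single zigzag path, and
needs neither property $(\beta)$ nor distortion estimates for trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $T:X\to Y$ be a surjection between metric spaces, and write $B(x,r)$ for
the closed ball of center $x$ and radius $r$.  As in \cite[Chapter 11]{BL}, we
call $T$ a \emph{uniform quotient map} if to each $\varepsilon>0$ there
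corresponds a $\delta>0$ with
\[
T(B(x,\delta))\subseteq B(Tx,\varepsilon)
\quad\text{and}\quad
B(Tx,\delta)\subseteq T(B(x,\varepsilon))
\qquad\text{for all }x\in X.
\]
It is a \emph{Lipschitz quotient map} if one can take $\delta$ proportional to
$\varepsilon$.  Accordingly, $Y$ is said to be a \emph{uniform} or a
\emph{Lipschitz quotient} of $X$.

\medskip

Bates, Johnson, Lindenstrauss, Preiss and Schechtman \cite{BJLPS} raised the
problem of whether the Banach spaces that are uniform quotients of $\ell_p$
are, up to isomorphism, just its linear quotients.  Lima and Randrianarivony
\cite{LR} solved it for $1<p<2$ by proving that $\ell_q$ is not a uniform
quotient of $\ell_p$ when $1<p<q<\infty$.  They lift a ``fork'' placed on a
nearly extremal segment, and then apply the formula of \cite{ADC} for the
$(\beta)$-modulus of $\ell_p$.  This argument was extended to general moduli by
Dilworth, Kutzarova, Lancien and Randrianarivony \cite{DKLR}, and to coarse
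quotients by Zhang \cite{Z1,Z2}.

\medskip

Baudier and Zhang \cite{BZ} gave a second proof.  They show that the countably
branching tree of height $h$ needs distortion of order $(\log h)^{1/p}$ in
$\ell_p$, embed it in $\ell_q$ with distortion of order $(\log h)^{1/q}$, and
lift the embedding.  Baudier and Gartland \cite{BG} recast the obstruction as a
metric invariant, umbel convexity; see also the monograph \cite{BaL}.  All of
these arguments rest on the fact that the $(\beta)$-modulus of $\ell_p$ has
power type $p$.

\medskip

The proof given here does without that fact.  We replace an arbitrary long
segment in $\ell_q$ by a zigzag path with $k$ steps, chosen so that each lifted
step spends a fixed part of its allowed norm on its own set of coordinates.
These disjoint parts add up to only $O(k^{1/p})$, and the path misses the end
of the segment by only $O(k^{1/q})$.  The saving on the remaining parts is of
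order $k$.  Thus all long segments can be lifted more cheaply than the optimal
constant permits.

The use of the optimal constant for large distances, the perturbation by remote
basis vectors, and the comparison of $t^q$ with $t^p$ come from \cite{LR}.  A
similar comparison underlies Delpech's proof of Pitt's theorem \cite{D}.
Self-improvement of a constant is used in \cite{BZ}, following Johnson and
Schechtman \cite{JS}, and bounds of order $k^{1/p}$ for sums of successive
blocks play a central role in \cite{KR,BKL}.  Our contribution is the long
path.  It takes the place of the fork and of the trees, and reduces the
geometry to the additivity of $\|\cdot\|^p$ over disjoint supports.

\medskip

Sections \ref{separated} and \ref{large} each contain one standard observation,
with its proof.  The theorem is proved in Section \ref{mainsection}, where we
also recover its Lipschitz version and its consequence for $1<p<2$.  The
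separate result of \cite{LR} on $c_0$ and general spaces with property
$(\beta)$ is not treated here.

\section{Separated sequences in $\ell_p$}\label{separated}

For $h\in\ell_p$ and $E\subseteq\mathbb N$, let $P_Eh$ be the vector that
agrees with $h$ on $E$ and vanishes elsewhere.  The following is the usual
gliding hump step.

\begin{lem}\label{hump}
Let $1\le p<\infty$ and $b>0$, and let $(h_n)$ be a bounded sequence in
$\ell_p$ with $\|h_n-h_m\|\ge 3b$ for $n\neq m$.  For every finite
$F\subset\mathbb N$ there are an index $n$ and a finite set
$E\subset\mathbb N\setminus F$ such that $\|P_Eh_n\|>b$.
\end{lem}

\begin{proof}
By the Bolzano--Weierstrass theorem, $\|P_F(h_n-h_m)\|<b$ for some $n\neq m$.
Then $\|P_{\mathbb N\setminus F}(h_n-h_m)\|>2b$.  So one of $h_n,h_m$ has norm
greater than $b$ on $\mathbb N\setminus F$, and hence on a finite subset of it.
\end{proof}

\section{Uniform quotient maps at large distances}\label{large}

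Call $K>0$ a \emph{lifting constant} of $T:X\to Y$ if there is $r_0\ge1$ such
that
\begin{equation}\label{lift}
B(Tx,R)\subseteq T(B(x,KR))\qquad\text{for all }x\in X\text{ and }R\ge r_0.
\end{equation}
The next lemma is well known \cite[Proposition 1.11 and Lemma 11.11]{BL}.

\begin{lem}\label{chain}
Let $T:X\to Y$ be a uniform quotient map between Banach spaces.  Then $T$ has a
lifting constant, and there is $L>0$ such that
$\|Tx-Tx'\|\le L\max\{1,\|x-x'\|\}$ for all $x,x'\in X$.
\end{lem}

\begin{proof}
Let $\delta\le1$ correspond to $\varepsilon=1$.  If $R\ge1$, a segment of
length at most $R$ can be cut into at most $2R/\delta$ pieces of length at most
$\delta$.  For a segment starting at $Tx$, lift the division points one after
another, starting from $x$ and moving by at most $1$ each time.  This gives
\eqref{lift} with $K=2/\delta$.  For the segment $[x,x']$, the images of
consecutive division points are at most $1$ apart, so we can take $L=2/\delta$.
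\end{proof}

\section{Main result}\label{mainsection}

\begin{thm}[Lima--Randrianarivony]\label{main}
If $1<p<q<\infty$, there is no uniform quotient map from $\ell_p$ onto
$\ell_q$.
\end{thm}

\begin{proof}
Suppose that $T$ is such a map.  After multiplying $T$ by a positive scalar we
may take $L=1/3$ in Lemma \ref{chain}, so that
\begin{equation}\label{sep}
\|x-x'\|\ge3\|Tx-Tx'\|\qquad\text{whenever }\|Tx-Tx'\|\ge1.
\end{equation}
Let $C$ be the infimum of the lifting constants of $T$.  It is finite by Lemma
\ref{chain}, and $C\ge3$ by \eqref{sep}.  Since $p<q$, we can fix $0<t<1$ with
$C^pt^q<t^p$, and then a lifting constant $K$ so close to $C$ that
\[
\theta:=\bigl(K^p(1+t^q)-t^p\bigr)^{1/p}<C.
\]
We shall reach a contradiction by showing that every number greater than
$\theta$ is a lifting constant.

\medskip

Take $r_0\ge1$ as in \eqref{lift} and put $r=r_0/t$.  Let $x_0\in\ell_p$, an
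integer $k\ge1$ and $y\in B(Tx_0,kr)$ be arbitrary.  Set $v=(y-Tx_0)/k$, so
that $\|v\|\le r$, and let $(e_n)$ be the standard basis of $\ell_q$.  We
choose points $x_1,\dots,x_k\in\ell_p$, distinct indices $n_1,\dots,n_k$ and
pairwise disjoint finite sets $E_1,\dots,E_k\subset\mathbb N$ such that
\begin{gather}
Tx_j=Tx_{j-1}+v+tr\,e_{n_j},\label{path}\\
\|x_j-x_{j-1}\|\le Kr(1+t^q)^{1/p},\qquad
\|P_{E_j}(x_j-x_{j-1})\|>tr.\label{step}
\end{gather}

Suppose that the first $j-1$ choices have been made.  The coordinates of $v$
tend to zero, so
\[
\lim_{n\to\infty}\|v+tr\,e_n\|=(\|v\|^q+t^qr^q)^{1/q}
\le r(1+t^q)^{1/q}<r(1+t^q)^{1/p}.
\]
Hence, for all sufficiently large $n\notin\{n_1,\dots,n_{j-1}\}$, \eqref{lift}
provides $h_n\in\ell_p$ with
\[
T(x_{j-1}+h_n)=Tx_{j-1}+v+tr\,e_n
\quad\text{and}\quad
\|h_n\|\le Kr(1+t^q)^{1/p}.
\]
These images are at least $tr=r_0\ge1$ apart, so the $h_n$ are at least $3tr$
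apart by \eqref{sep}.  Lemma \ref{hump}, with $b=tr$ and
$F=E_1\cup\dots\cup E_{j-1}$, now gives $n_j$ and $E_j$, and we put
$x_j=x_{j-1}+h_{n_j}$.

\medskip

Write $x_j-x_{j-1}=u_j+w_j$, where $w_j=P_{E_j}(x_j-x_{j-1})$.  By
\eqref{step}, we have $\|w_j\|\le2Kr$ and
\[
\|u_j\|^p=\|x_j-x_{j-1}\|^p-\|w_j\|^p\le K^pr^p(1+t^q)-t^pr^p=(\theta r)^p.
\]
The $w_j$ have disjoint supports, and therefore
\[
\|x_k-x_0\|\le\sum_{j=1}^k\|u_j\|+\Bigl\|\sum_{j=1}^kw_j\Bigr\|
\le\theta kr+2Kr\,k^{1/p}.
\]
Summing \eqref{path} gives $\|Tx_k-y\|=tr\,k^{1/q}\le rk^{1/p}$.  So by
\eqref{lift}, $y$ has a preimage within $Kr\,k^{1/p}$ of $x_k$.  We have shown
that
\[
B(Tx_0,kr)\subseteq T\bigl(B(x_0,\ \theta kr+3Kr\,k^{1/p})\bigr)
\qquad\text{for all }x_0\in\ell_p\text{ and }k\ge1.
\]
Given $R>0$, take $k=\lceil R/r\rceil$.  The ball on the left contains
$B(Tx_0,R)$.  The radius on the right does not depend on $x_0$, and it equals
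$\theta R+o(R)$ as $R\to\infty$, because $p>1$.  Thus every number greater than
$\theta$ is a lifting constant, contrary to $\theta<C$.
\end{proof}

\medskip

The proof used only the two conclusions of Lemma \ref{chain}, and every point
after $x_0$ at which $T$ was evaluated was supplied by \eqref{lift}.  A
Lipschitz quotient map defined on a subset of $\ell_p$ satisfies both
conclusions by definition.  Taking balls in that subset, we obtain
\cite[Theorem 4.2]{LR} from the same proof.

\begin{thm}
If $1<p<q<\infty$, no subset of $\ell_p$ admits a Lipschitz quotient map onto
$\ell_q$.
\end{thm}

\medskip

Finally, we recall how Theorem \ref{main} is used in \cite{LR} to answer the
question of \cite{BJLPS}.  This deduction is unchanged, and it is the only
place where we quote results without proof.

\begin{thm}
Let $1<p<2$.  Every Banach space $Y$ that is a uniform quotient of $\ell_p$ is
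isomorphic to a linear quotient of $\ell_p$.
\end{thm}

\begin{proof}
By \cite{BJLPS}, a Banach space that is a uniform quotient of $L_p[0,1]$ is
isomorphic to a linear quotient of $L_p[0,1]$.  This applies to $Y$, since
$\ell_p$ is a linear quotient of $L_p[0,1]$.  So $Y$ is reflexive and $Y^*$
embeds in $L_s[0,1]$, where $s=p/(p-1)>2$.  Johnson and Odell \cite{JO} proved
that, for $2<s<\infty$, a closed subspace of $L_s[0,1]$ either contains an
isomorphic copy of $\ell_2$ or embeds isomorphically in $\ell_s$.  In the first
case $\ell_2$ would be a linear quotient of $Y$, hence a uniform quotient of
$\ell_p$, which Theorem \ref{main} excludes.  So $Y^*$ embeds in $\ell_s$, and
the adjoint of this embedding maps $\ell_p$ onto $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADC}
J.~M. Ayerbe, T.~Dom\'inguez Benavides and S.~Francisco Cutillas,
\emph{Some noncompact convexity moduli for the property $(\beta)$ of Rolewicz},
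Comm. Appl. Nonlinear Anal. \textbf{1} (1994), 87--98.

\bibitem{BJLPS}
S.~Bates, W.~B. Johnson, J.~Lindenstrauss, D.~Preiss and G.~Schechtman,
\emph{Affine approximation of Lipschitz functions and nonlinear quotients},
Geom. Funct. Anal. \textbf{9} (1999), 1092--1127.

\bibitem{BG}
F.~Baudier and C.~Gartland,
\emph{Umbel convexity and the geometry of trees}, arXiv:2103.16011.

\bibitem{BKL}
F.~Baudier, N.~J. Kalton and G.~Lancien,
\emph{A new metric invariant for Banach spaces},
Studia Math. \textbf{199} (2010), 73--94.

\bibitem{BaL}
F.~Baudier and G.~Lancien,
\emph{Asymptotic and nonlinear geometries of Banach spaces and their
interactions}, arXiv:2512.00817.

\bibitem{BZ}
F.~Baudier and S.~Zhang,
\emph{$(\beta)$-distortion of some infinite graphs},
J. London Math. Soc. (2) \textbf{93} (2016), 481--501.

\bibitem{BL}
Y.~Benyamini and J.~Lindenstrauss,
\emph{Geometric nonlinear functional analysis, Vol.~1},
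Amer. Math. Soc. Colloq. Publ. \textbf{48}, Providence, RI, 2000.

\bibitem{D}
S.~Delpech,
\emph{A short proof of Pitt's compactness theorem},
Proc. Amer. Math. Soc. \textbf{137} (2009), 1371--1372.

\bibitem{DKLR}
S.~J. Dilworth, D.~Kutzarova, G.~Lancien and N.~L. Randrianarivony,
\emph{Asymptotic geometry of Banach spaces and uniform quotient maps},
Proc. Amer. Math. Soc. \textbf{142} (2014), 2747--2762.

\bibitem{JO}
W.~B. Johnson and E.~Odell,
\emph{Subspaces of $L_p$ which embed into $\ell_p$},
Compositio Math. \textbf{28} (1974), 37--49.

\bibitem{JS}
W.~B. Johnson and G.~Schechtman,
\emph{Diamond graphs and super-reflexivity},
J. Topol. Anal. \textbf{1} (2009), 177--189.

\bibitem{KR}
N.~J. Kalton and N.~L. Randrianarivony,
\emph{The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$},
Math. Ann. \textbf{341} (2008), 223--237.

\bibitem{LR}
V.~Lima and N.~L. Randrianarivony,
\emph{Property $(\beta)$ and uniform quotient maps},
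Israel J. Math. \textbf{192} (2012), 311--323; arXiv:1010.0184.

\bibitem{Z1}
S.~Zhang,
\emph{Coarse quotient mappings between metric spaces},
Israel J. Math. \textbf{207} (2015), 961--979.

\bibitem{Z2}
S.~Zhang,
\emph{Asymptotic properties of Banach spaces and coarse quotient maps},
Proc. Amer. Math. Soc. \textbf{146} (2018), 4723--4734.

\end{thebibliography}

\end{document}
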